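\documentclass[12pt, reqno]{amsart}
\usepackage{amsfonts}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\CH}{\mathrm{CH}}

\begin{document}

\title[Motivic multiplicativity of cyclic covers]
{On motivic multiplicativity of cyclic covers: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $X$ be a cyclic cover of degree $d$, with smooth ample branch divisor, of an $n$-dimensional smooth projective complex variety with trivial Chow groups.
We give a short proof of Xu's theorem on the motivic multiplicativity of $X$.
All three parts of the theorem are read off from one expansion of the small diagonal, whose terms are controlled by the pigeonhole principle for characters of the Galois group.
No combinatorics of partitions is needed.
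The argument also lowers the bound on the stable multiplicativity defect from $2dn$ to $2(d-1)n$.
\end{abstract}

\maketitle

\section{Introduction}
\bigskip

Consider a smooth connected projective variety $X$ of dimension $n\geq1$ with a Chow--K\"unneth (CK) decomposition $\{\pi_j^X\}$.
Give each power $X^N$ the product decomposition, and set
\begin{equation*}
\CH^r_s(X^N):=(\pi_{2r-s}^{X^N})_*\CH^r(X^N).
\end{equation*}
The elements of this group are said to have \emph{grade} $s$.
Let $\delta_N\colon X\to X^N$ be the diagonal map.
Following Xu \cite{X25}, call the decomposition \emph{$m$-fold $\tau$-multiplicative} when all nonzero components of $\delta_{m+1*}[X]$ have grade between $0$ and $\tau$.
The smallest $\tau$ attained by a CK decomposition is the defect $\mathfrak d_m(X)$, and the stable defect is $\mathfrak{sd}(X):=\sup_{m\geq2}\mathfrak d_m(X)$.
A self-dual decomposition is multiplicative exactly when $\delta_{3*}[X]$ has grade $0$ \cite[Proposition~8.4]{SV16}.
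A variety with a multiplicative decomposition is said to admit motivic $0$-multiplicativity.

For a point class $o_X$, the $N$-th modified diagonal is
\begin{equation*}
\Gamma^N(X,o_X):=\sum_{J\subsetneq\{1,\ldots,N\}}(-1)^{|J|}\,
p_{J'}^*\bigl(\delta_{|J'|*}[X]\bigr)\cdot\prod_{j\in J}p_j^*o_X .
\end{equation*}
Here $J':=\{1,\ldots,N\}\setminus J$, and $p_{J'}$, $p_j$ are the projections.

Modified diagonals of finite covers were studied by O'Grady \cite{O'G14}, Moonen--Yin \cite{MY16} and Voisin \cite{Voi15}.
The bound $\mathfrak d_m(X)\leq mn$ was conjectured in \cite{X25}.
For cyclic covers, Xu proved it in \cite[Theorem~1.1]{X26}, together with a stable bound and a relation for $\Gamma^{d+1}$.
We reprove that theorem in the following slightly sharper form.

\begin{theorem}\label{thm1.1}
Let $f\colon X\to Y$ be a cyclic cover of degree $d\geq2$.
Assume that $Y$ is smooth, connected and projective of dimension $n\geq1$, with trivial Chow groups, and that the branch divisor is a smooth member $D$ of $|dL|$ with $L$ ample.
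Denote by $R$ the reduced ramification divisor, by $o_X$ the class of an arbitrary point of $R$, and put $o_Y:=f_*o_X$.
Write $f_N:=f^{\times N}$, and call the elements of $R^*(X^N):=f_N^*\CH^*(Y^N)$ ambient.
\begin{enumerate}
\item[(i)] For every $m\geq2$, the natural self-dual CK decomposition \eqref{eq:CK} of $X$ is $m$-fold $\tau$-multiplicative with $\tau=\min\{m-1,\,2d-2\}\,n$.
In particular, it is $m$-fold $mn$-multiplicative, and $\mathfrak{sd}(X)\leq2(d-1)n\leq 2dn$.

\item[(ii)] Suppose that $D$ supports all classes of positive codimension on $Y$, as it does when $Y$ is a smooth weighted projective space. Then
\begin{equation}\label{eq:main}
\Gamma^N(X,o_X)=d^{1-N}f_N^*\Gamma^N(Y,o_Y)\qquad(N\geq d+1).
\end{equation}
Thus $\Gamma^{d+1}(X,o_X)+f_{d+1}^*w=0$ for $w=-d^{-d}\,\Gamma^{d+1}(Y,o_Y)$.
Moreover $\mathfrak{sd}(X)\leq(d-2)n$, and for $d=2$ the variety $X$ admits motivic $0$-multiplicativity.

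\item[(iii)] For $d=2$, the natural decomposition is multiplicative precisely when $\delta_{2*}f^*z$ is ambient for all $z\in\CH^r(Y)$ and all $r\geq1$.
\end{enumerate}
\end{theorem}

In \cite{X26} the three parts are proved by separate arguments.
The stable bound comes from cutting a sequence of characters into minimal zero-sum blocks and a remainder.
The relation for $\Gamma^{d+1}$, which takes most of the work, comes from sorting the components of $f_{d+1}^*\delta^Y_{d+1*}[Y]$ by set partitions and solving a system of recurrences with a generating function.

Our observation is that splitting off a \emph{single} zero-sum block gives a product formula, \eqref{eq:split} below, from which both results follow at once.
Partitions, recurrences and the analysis of blocks all disappear.

Several ingredients are borrowed.
The averaging projector, the count of grades, the vanishing (a) below and the use of zero-sum sequences all occur in Xu's proof of part (i).
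The description of modified diagonals by projectors, and the idea of weighting them by a class on $X$, are due to Moonen and Yin \cite[Section~2]{MY16}.
For $d=2$, a precursor of \eqref{eq:split} is \cite[Lemma~4.3]{Voi15}.
No result of \cite{X25} or \cite{X26} is assumed.
\bigskip

\textbf{Conventions}. The ground field is $\mathbb C$, and Chow groups and cohomology have rational coefficients.
A correspondence $Z$ acts by $x\mapsto p_{2*}(Z\cdot p_1^*x)$.
We let $X^0$ be a point, so that $\delta_{0*}$ is the degree map; it vanishes on classes of positive dimension.
Having \emph{trivial Chow groups} means that the cycle class map is injective.
\bigskip

\section{Proof of the main theorem}
\bigskip

We first recall the natural decomposition and expand the small diagonal with respect to it.

A complex Chow motive with finite-dimensional Chow groups is a sum of Lefschetz motives \cite{Kim09,Via10}.
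Hence $\CH^*(Y)\cong H^*(Y)$, and $\Delta_Y=\sum_i\beta_i^\vee\times\beta_i$ for any homogeneous basis $\{\beta_i\}$ of $\CH^*(Y)$ with Poincar\'e dual basis $\{\beta_i^\vee\}$.
Choose $\beta_0=o_Y$ and put
\begin{equation*}
a_i:=f^*\beta_i^\vee,\qquad b_i:=\tfrac1d f^*\beta_i .
\end{equation*}
These are dual bases of $R^*(X)$.
We have $a_0=[X]$, and $b_0=o_X$ because $f$ is totally ramified along $R$.
The $a_i$ with $i\neq0$ have positive codimension.

Let $G$ be the Galois group of $f$; it fixes $R$ pointwise.
Since $X\times_YX$ is generically reduced and is the union of the graphs $\Gamma_g$, the averaging projector is
\begin{equation*}
\Pi:=\frac1d\sum_{g\in G}\Gamma_g=\frac1d f_2^*\Delta_Y=\sum_i a_i\times b_i .
\end{equation*}
Put $e:=\Delta_X-\Pi$.
Then $e$ and the $a_i\times b_i$ are mutually orthogonal idempotents with sum $\Delta_X$.
The \emph{natural} decomposition of \cite{X26} is
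\begin{equation}\label{eq:CK}
\pi_j^X:=\sum_{2\operatorname{codim}b_i=j}a_i\times b_i\quad(j\neq n),
\qquad
\pi_n^X:=e+\sum_{2\operatorname{codim}b_i=n}a_i\times b_i .
\end{equation}
It is self-dual, because $e$ is symmetric and the sums do not depend on the choice of dual bases.
To see that it is a CK decomposition, note that $R$ is ample, so $H^j(X)$ injects into $H^j(R)$ for $j<n$ by weak Lefschetz.
Thus $G$ acts trivially on $H^j(X)$ for $j<n$, and by duality for $j>n$.
So $e$ acts as zero outside degree $n$.

For $k\geq0$ and $a\in R^r(X)$, define the symmetric class
\begin{equation*}
\gamma_k(a):=(e^{\otimes k})_*\delta_{k*}a\in\CH^{(k-1)n+r}(X^k).
\end{equation*}
Note that $\gamma_0(a)=\deg a$ and $\gamma_1(a)=0$.
The projection formula gives
\begin{equation}\label{eq:proj}
\bigl(\Delta_X^{\otimes k}\otimes(a_i\times b_i)\bigr)_*\delta_{k+1*}a=\delta_{k*}(aa_i)\times b_i .
\end{equation}
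Let $S$ be a set of indices and $P:=e+\sum_{i\in S}a_i\times b_i$.
Multiplying out $P^{\otimes N}$ and applying \eqref{eq:proj} in each factor that does not carry $e$, we get
\begin{equation}\label{eq:exp}
(P^{\otimes N})_*\delta_{N*}a
=\sum_{J\subseteq\{1,\ldots,N\}}\ \sum_{(i_j)\in S^J}
p_{J'}^*\gamma_{|J'|}\Bigl(a\prod_{j\in J}a_{i_j}\Bigr)\cdot\prod_{j\in J}p_j^*b_{i_j}.
\end{equation}
Say that a term has \emph{type} $(k,r)$ if $|J'|=k$ and the argument of $\gamma_k$ has codimension $r$.
The values of $\gamma_k$ are fixed by $(\pi_n^X)^{\otimes k}$, and the $b_i$ have grade $0$.
So a term of type $(k,r)$ has grade
\begin{equation}\label{eq:grade}
2\bigl((k-1)n+r\bigr)-kn=(k-2)n+2r .
\end{equation}

It remains to decide which types can occur.

\begin{proof}[Proof of Theorem \ref{thm1.1}]
(i) We establish two facts about $\gamma_k(a)$ for $a\in R^r(X)$.
\begin{enumerate}
\item[(a)] \emph{If $k\geq1$ and $a=f^*z$ with $z$ supported on $D$, then $\gamma_k(a)=0$. This applies whenever $2r>n$.}
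\item[(b)] \emph{If $k>d$ and $\gamma_k(a)\neq0$, then $\gamma_{k-\ell}(aa_i)\neq0$ and $\gamma_\ell(b_i)\neq0$ for some $i$ and some $1\leq\ell\leq d$.}
\end{enumerate}

For (a), the class $\delta_{k*}a$ is supported on $R\times X^{k-1}$.
It is therefore invariant under $G$ acting on the first factor, and $e$ kills it.
If $2r>n$, then $\CH^r(Y)=D^{2r-n}\cdot\CH^{n-r}(Y)$ by hard Lefschetz, so $z$ is supported on $D$.

For (b), let $G^d$ act on $\CH^*(X^k)\otimes\mathbb C$ through the last $d$ factors.
The class $\gamma_k(a)$ has a nonzero component in the eigenspace of some character $(\chi_1,\ldots,\chi_d)$.
Two of the $d+1$ characters
\begin{equation*}
1,\quad\chi_1,\quad\chi_1\chi_2,\quad\ldots,\quad\chi_1\cdots\chi_d
\end{equation*}
of $G$ coincide, so some $\ell$ of the $\chi_j$ have trivial product, with $1\leq\ell\leq d$.
Let $G$ act simultaneously on the corresponding $\ell$ factors, and trivially on the others.
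This action preserves every eigenspace and is trivial on the chosen one, so the average of $\gamma_k(a)$ under it is nonzero.
By symmetry, we may take the $\ell$ factors to be the last ones.
Now $\delta_k=(\delta_{k-\ell}\times\delta_\ell)\circ\delta_2$, the map $\delta_\ell$ is equivariant, and $e$ commutes with $G$.
By \eqref{eq:proj}, the average is therefore
\begin{equation}\label{eq:split}
(e^{\otimes k})_*(\delta_{k-\ell}\times\delta_\ell)_*(\Delta_X\otimes\Pi)_*\delta_{2*}a
=\sum_i\gamma_{k-\ell}(aa_i)\times\gamma_\ell(b_i).
\end{equation}
One of the summands is nonzero, which proves (b).

In the situation of (b), the codimensions of $aa_i$ and $b_i$ add up to $n+r$, and each is at most $n/2$ by (a).
Hence $r=0$ and both equal $n/2$.
This shows that, for $k>d$, the map $\gamma_k$ vanishes in positive codimension.
As $aa_i$ has codimension $n/2>0$ and $\gamma_{k-\ell}(aa_i)\neq0$, it follows that $k-\ell\leq d$, and so $k\leq2d$.
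The type of a nonzero term of \eqref{eq:exp} thus satisfies
\begin{equation}\label{eq:types}
(k=0,\ r=n)\quad\text{or}\quad(2\leq k\leq d,\ 2r\leq n)\quad\text{or}\quad(d<k\leq2d,\ r=0).
\end{equation}

Apply \eqref{eq:exp} with $P=\Delta_X$, $a=[X]$ and $N=m+1$.
By \eqref{eq:grade} and \eqref{eq:types}, the grade of every nonzero term lies between $0$ and $(2d-2)n$.
It is also at most $(m-1)n$: either $k=0$; or $2\leq k\leq m$ and $2r\leq n$; or $k=m+1$, in which case $J$ is empty and $r=0$.
This proves (i).

\medskip
(ii) By the hypothesis and (a), $\gamma_k$ vanishes in positive codimension for all $k\geq1$.
Then (b) gives $\gamma_k([X])=0$ for $k>d$, since one of $a_i$, $b_i$ has positive codimension.
So a nonzero term of \eqref{eq:exp} has type $(0,n)$, or type $(k,0)$ with $2\leq k\leq d$.
By \eqref{eq:grade}, the natural decomposition is $m$-fold $(d-2)n$-multiplicative for all $m\geq2$.
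For $d=2$ it is multiplicative.

Next take $P=\Delta_X-[X]\times o_X=e+\sum_{i\neq0}a_i\times b_i$.
Multiplying out the first expression for $P$ and using \eqref{eq:proj} gives
\begin{equation}\label{eq:Gamma}
(P^{\otimes N})_*\delta_{N*}[X]=\Gamma^N(X,o_X),
\end{equation}
the term in which every factor carries $[X]\times o_X$ being zero because $n\geq1$.
Now expand the left side by \eqref{eq:exp}.
As all $a_i$ with $i\neq0$ have positive codimension, a term with $r=0$ has $J=\emptyset$ and $k=N$.
For $N>d$, only the terms with $k=0$ survive:
\begin{equation}\label{eq:ambient}
\Gamma^N(X,o_X)=\sum_{i_1,\ldots,i_N\neq0}\deg(a_{i_1}\cdots a_{i_N})\,b_{i_1}\times\cdots\times b_{i_N}.
\end{equation}
The same expansion on $Y$, where $e$ is replaced by $0$, gives this formula for $\Gamma^N(Y,o_Y)$ with $\beta_i^\vee,\beta_i$ in place of $a_i,b_i$.
Since $f^*$ multiplies degrees by $d$ and $b_i=\frac1df^*\beta_i$, we obtain \eqref{eq:main}.
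For weighted projective spaces, see Example \ref{ex2.2}.

\medskip
(iii) Let $d=2$.
By \eqref{eq:exp} with $P=\Delta_X$ and $N=2$, the difference $\delta_{2*}a-\gamma_2(a)$ is ambient.
The projector $e\otimes e$ kills ambient classes and fixes $\gamma_2(a)$.
So $\delta_{2*}a$ is ambient if and only if $\gamma_2(a)=0$.
We must therefore show that $\delta_{3*}[X]$ has grade $0$ if and only if $\gamma_2$ vanishes in positive codimension.

We have $\gamma_3([X])=0$ by (b), since one of $3-\ell$, $\ell$ equals $1$ and $\gamma_1=0$.
Hence the only terms of nonzero grade in the expansion \eqref{eq:exp} of $\delta_{3*}[X]$ have type $(2,r)$ with $r\geq1$.
This gives the ``if'' direction.
Conversely, suppose that $\delta_{3*}[X]$ has grade $0$, and let $a_i$ have codimension $r\geq1$.
The class
\begin{equation*}
\gamma_2(a_i)\times b_i=\bigl(e\otimes e\otimes(a_i\times b_i)\bigr)_*\delta_{3*}[X]
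\end{equation*}
has grade $0$, because the projector on the right commutes with all $\pi_j^{X^3}$.
It also has grade $2r$ by \eqref{eq:grade}, so it vanishes.
Multiplying by $p_3^*a_i$ and pushing forward to $X^2$ gives $\gamma_2(a_i)=0$.
As the $a_i$ form a basis of $R^*(X)$, the proof is complete.
\end{proof}

\begin{remark}
The third case of \eqref{eq:types} requires a class of codimension $n/2$.
For odd $n$ it cannot occur, and then $\mathfrak{sd}(X)\leq(d-1)n$.
\end{remark}

\begin{example}\label{ex2.2}
If $Y$ is a smooth weighted projective space, then the ring $\CH^*(Y)$ is generated by the ample class $D$.
Every class of positive codimension is then a multiple of a power of $D$, so the hypothesis of Theorem \ref{thm1.1}(ii) holds.
\end{example}
\bigskip

\section{Further applications}
\bigskip

The list \eqref{eq:types} also shows that high modified diagonals vanish, with no support hypothesis.

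\begin{corollary}
In the setting of Theorem \ref{thm1.1}, one has $\Gamma^N(X,o_X)=0$ for $N>\max\{n,2d\}$.
Under the hypothesis of part (ii), this holds for $N>\max\{n,d\}$.
\end{corollary}

\begin{proof}
Expand \eqref{eq:Gamma} by \eqref{eq:exp}, and consider a nonzero term of type $(k,r)$.
Each index in $J$ contributes at least $1$ to $r$, so $N\leq k+r$.
The three cases of \eqref{eq:types} give $N\leq n$, $N\leq d+n/2$ and $N\leq2d$, respectively.
In each case $N\leq\max\{n,2d\}$.
The second assertion follows from \eqref{eq:ambient}, whose coefficients vanish for $N>n$.
\end{proof}

For comparison, Voisin's theorem on covers with a totally ramified point \cite[Theorem~1.3(ii)]{Voi15}, applied to $\Gamma^{n+1}(Y,o_Y)=0$, gives the vanishing for $N>dn$.
\bigskip

\begin{thebibliography}{O'G14}

\bibitem[Kim09]{Kim09}
S.-I. Kimura, \emph{Surjectivity of the cycle map for Chow motives}, in: Motives and algebraic cycles, Fields Inst. Commun. \textbf{56}, Amer. Math. Soc., 2009, 157--165.

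\bibitem[MY16]{MY16}
B. Moonen and Q. Yin, \emph{Some remarks on modified diagonals}, Commun. Contemp. Math. \textbf{18} (2016); arXiv:1405.1646.

\bibitem[O'G14]{O'G14}
K. G. O'Grady, \emph{Computations with modified diagonals}, Rend. Lincei Mat. Appl. \textbf{25} (2014), 249--274; arXiv:1311.0757.

\bibitem[SV16]{SV16}
M. Shen and C. Vial, \emph{The Fourier transform for certain hyperk\"ahler fourfolds}, Mem. Amer. Math. Soc. \textbf{240} (2016), no.~1139; arXiv:1309.5965.

\bibitem[Via10]{Via10}
C. Vial, \emph{Pure motives with representable Chow groups}, C. R. Math. Acad. Sci. Paris \textbf{348} (2010), 1191--1195; arXiv:1111.3662.

\bibitem[Voi15]{Voi15}
C. Voisin, \emph{Some new results on modified diagonals}, Geom. Topol. \textbf{19} (2015), 3307--3343; arXiv:1405.6957.

\bibitem[X25]{X25}
Z. Xu, \emph{Motivic multiplicativity of complete intersections}, arXiv:2511.01362.

\bibitem[X26]{X26}
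Z. Xu, \emph{On motivic multiplicativity of cyclic covers}, arXiv:2611.01008.

\end{thebibliography}

\end{document}
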